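\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\conv{{\rm conv}}
\def\Vol{{\rm Vol}}
\def\bangle#1{{\langle #1 \rangle}}

\title{The growth of the Picard number of singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the largest Picard number of a toric Fano variety grows with the dimension. In contrast to the linear bound in the Gorenstein case, the growth is exponential with base two for terminal or canonical singularities. It is doubly exponential for every Gorenstein index $\iota\ge 2$ and for $\varepsilon$-log canonical singularities with any $\varepsilon<1$. Among non-toric Fano varieties, doubly exponential Picard numbers occur already for $\QQ$-factorial terminal singularities.
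\end{abstract}

\maketitle

\section{Introduction}

A \emph{Fano variety} is a normal complex projective variety $X$ with log terminal singularities and ample anticanonical divisor $-\mathcal{K}$. Its two basic numerical invariants are the \emph{degree} $(-\mathcal K)^d$, where $d=\dim X$, and the \emph{Picard number} $\rho(X)$, the rank of the Picard group. The singularities are commonly measured by the \emph{Gorenstein index}, which is the Cartier index $\iota$ of $\mathcal K$, or by log discrepancies: $X$ is \emph{$\varepsilon$-lc} if these are all at least $\varepsilon$. The case $\varepsilon=1$ is that of canonical singularities. Once $d$ and one of $\iota$, $\varepsilon$ are fixed, both invariants are bounded \cite{BoBo,Bi}, and one would like to know the size of the bounds.

For the degree of toric Fano varieties the answer is known. B\"auerle \cite{Ba} extended Nill's sharp bound \cite{Ni} for Gorenstein fake weighted projective spaces to every index. For $d\ge3$ the same bounds hold for all $1/\iota$-lc toric Fano varieties, by Balletti, Kasprzyk and Nill \cite{BKN} and Zou \cite{Zo}. In particular, the Gorenstein case is in no way special for the degree. For the Picard number, Casagrande \cite{Ca} proved $\rho(X)\le 2d$ for $\QQ$-factorial Gorenstein toric Fano varieties, and He and Nill \cite{HeNi} recently removed the assumption of $\QQ$-factoriality. To our knowledge, the order of growth has not been determined for any class beyond the Gorenstein one.

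We show that the Picard number, unlike the degree, has three different orders of growth, and we locate the transitions. Following \cite{Ba}, we use the Sylvester type sequences
$$
t_{\iota,1} := \iota, \qquad s_{\iota,k} := t_{\iota,k}+1, \qquad t_{\iota,k+1} := t_{\iota,k}\,s_{\iota,k}.
$$
For $\iota=1$ we write $s_k$ and $t_k$, so that $t_1,t_2,\ldots$ is the sequence $1,2,6,42,1806,\ldots$

\begin{introthm}\label{thm:toric}
Fix an integer $\iota\ge2$ and a real number $0<\varepsilon<1$. Set $p:=\lceil 1/(1-\varepsilon)\rceil$ and $q:=\lceil 1/\varepsilon\rceil$. For all sufficiently large $d$, the largest Picard number $\rho_d$ of a $d$-dimensional toric Fano variety in each of the following classes lies between the stated bounds.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
\text{class} & \text{lower bound} & \text{upper bound} & \text{growth of }\rho_d\\ \hline
\QQ\text{-factorial terminal} & 2^{d/3}/d & 2^{d+1} & 2^{\Theta(d)}\\
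\text{terminal} & 2^d/d^3 & 2^{d+1} & 2^{d+O(\log d)}\\
\text{canonical} & 2^d/d^3 & d\,2^{d+1} & 2^{d+O(\log d)}\\ \hline
\text{Gorenstein index }\iota & t_{\iota,d-\iota-3}/\iota & 2\,t_{\iota,d}^2/\iota^2 & 2^{2^{d+O(1)}}\\
\varepsilon\text{-lc} & 2\,t_{d-p-3} & d!\,q^d(7q+7)^{d2^{d+1}} & 2^{2^{d+O(\log d)}}
\end{array}
$$
The fourth row holds for $d\ge\iota+5$. The fifth row holds for $d\ge p+5$, and its lower bound is attained by a $\QQ$-factorial variety.
\end{introthm}

For example, in dimension nine a toric Fano variety of Gorenstein index one has Picard number at most $18$, while there is one of index two with Picard number at least $903$. Our second result shows that the exponential bound for canonical singularities is a purely toric phenomenon.

\begin{introthm}\label{thm:nontoric}
For every $d\ge3$ there is a $\QQ$-factorial terminal Fano variety of dimension $d$ and Picard number $t_{d-2}+2$. It has only abelian quotient singularities and admits an effective action of a torus of dimension $d-1$.
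\end{introthm}

This gives Picard numbers $44$ and $1808$ in dimensions six and seven. For smooth Fano varieties one expects $\rho(X)\le 9d/2$, the value reached by products of del Pezzo surfaces. We do not address the smooth or the Gorenstein non-toric case, and we prove no upper bound to accompany Theorem~\ref{thm:nontoric}.

Sylvester numbers are a familiar source of extreme examples, see \cite{ETW}. We use the terminal weighted projective spaces of Kasprzyk \cite{Ka} and a weighted form of the wedge construction, which Haase and Melnikov \cite{HaMe} applied to reflexive polytopes. Theorem~\ref{thm:nontoric} starts from a terminal toric Mori fibre space with a very singular base; such fibrations were studied by Alexeev and Borisov \cite{AlBo}. As reported in \cite{HeNi}, Hofscheier and Nill have found reflexive polytopes with doubly exponentially many vertices. These give large class groups, but their Picard numbers are at most $2d$. Our task is to produce many divisors that are $\QQ$-Cartier.

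Section~\ref{sec:polytopes} fixes the toric language and proves the upper bounds. In Section~\ref{sec:sylvester} we trade a rational vertex of a polytope for a few lattice vertices, which yields the $\varepsilon$-lc examples. Sections~\ref{sec:terminal} and~\ref{sec:index} contain the terminal examples and those of given index. The two theorems are proved in Section~\ref{sec:proof}.

\section{Fano polytopes}\label{sec:polytopes}

This section collects what we need from toric geometry \cite{CLS} and derives the upper bounds. Let $N$ be a lattice of rank $d$ with dual lattice $M$. A \emph{Fano polytope} is a polytope $P\subseteq N_\RR$ with the origin in its interior whose vertices are primitive lattice points. The toric Fano varieties are the varieties $X(P)$ defined by the face fans of Fano polytopes. We write
$$
P^* \ := \ \{u\in M_\RR;\ \bangle{u,v}\ge-1 \text{ for all } v\in P\},
$$
and $\Vol$ denotes $d!$ times the euclidean volume.

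For $0<\varepsilon\le1$, the variety $X=X(P)$ is $\varepsilon$-lc if and only if the origin is the only interior lattice point of $\varepsilon P$. It is terminal if and only if the origin and the vertices are the only lattice points of $P$; we then call $P$ \emph{terminal}. It is $\QQ$-factorial if and only if $P$ is simplicial. The Gorenstein index is the least $\iota\ge1$ such that $\iota P^*$ is a lattice polytope, and the degree is $\Vol(P^*)$. Finally, $\rho(X)+d$ is the dimension of the space of real functions on $N_\RR$ that are linear on the cone over each facet of $P$. Thus $\rho(X)+d$ is at most the number of vertices of $P$, with equality if $P$ is simplicial.

\begin{definition}
A vertex $v$ of a polytope is \emph{free} if every facet containing $v$ is a pyramid with apex $v$. Equivalently, $v$ has coefficient zero in every affine dependency among the vertices of a facet.
\end{definition}

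\begin{lemma}\label{lem:free}
Let $U$ be a set of free vertices of a Fano polytope $P$ such that the other vertices span $N_\RR$. Then $\rho(X(P))\ge|U|$.
\end{lemma}

\begin{proof}
For $v\in U$, assign the value one to $v$ and zero to all other vertices. This respects the affine dependencies in each facet, so it extends linearly to the cone over each facet. The resulting $|U|$ functions are independent modulo $M_\RR$, because they all vanish on a spanning set of $N_\RR$.
\end{proof}

The bound for canonical singularities is Minkowski's parity argument, applied to faces.

\begin{proposition}\label{prop:upper}
Let $X=X(P)$ be of dimension $d$. If $X$ is canonical, then $\rho(X)\le d\,2^{d+1}$. If $X$ is terminal, then $\rho(X)\le 2^{d+1}$.
\end{proposition}

\begin{proof}
Consider the proper faces of $P$ with a lattice point in their relative interior, and let $F_1,\dots,F_k$ be the maximal ones among them. Every vertex lies in some $F_i$. Choose a lattice point $v_i$ in the relative interior of $F_i$.

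Suppose that $v_i\equiv v_j$ modulo $2N$ with $i\ne j$. The smallest face containing the lattice point $(v_i+v_j)/2$ contains both $F_i$ and $F_j$. By maximality it equals $P$. As $X$ is canonical, we obtain $v_j=-v_i$. The points $v_1,\dots,v_k$ are distinct, so each class modulo $2N$ contains at most two of them. Hence $k\le2^{d+1}$.

A function that is linear on the cones of the face fan is determined by its restrictions to $F_1,\dots,F_k$. Thus $\rho(X)\le\sum_i(\dim F_i+1)\le dk$. In the terminal case each $F_i$ is a vertex and the sum equals $k$.
\end{proof}

The remaining upper bounds follow from two known volume estimates.

\begin{theorem}\label{thm:volumes}
Let $q\ge1$ be an integer and let $X(P)$ be $1/q$-lc of dimension $d\ge3$.
\begin{enumerate}
\item {\rm (Zou \cite{Zo})} We have $\Vol(P^*)\le 2\,t_{q,d}^2/q^{d+1}$.
\item {\rm (Lagarias and Ziegler \cite[Thm.~1]{LaZi})} We have $\Vol(P)\le d!\,q^d(7q+7)^{d2^{d+1}}$.
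\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:upper}
Let $X=X(P)$ be of dimension $d\ge3$. If $X$ has Gorenstein index $\iota$, then $\rho(X)\le 2\,t_{\iota,d}^2/\iota^2$. If $X$ is $1/q$-lc, then $\rho(X)\le d!\,q^d(7q+7)^{d2^{d+1}}$.
\end{corollary}

\begin{proof}
In the first case $X$ is $1/\iota$-lc. The vertices of $P$ correspond to the facets of the lattice polytope $\iota P^*$. Each of these has lattice distance $\iota$ from the origin, so their number is at most $\Vol(\iota P^*)/\iota$. In the second case we use that a lattice polytope $P$ has at most $\Vol(P)+d$ vertices. Now apply Theorem~\ref{thm:volumes}.
\end{proof}

\section{Sylvester simplices}\label{sec:sylvester}

Here we show how to remove a vertex with a very large denominator at the cost of few extra dimensions. The first application is Proposition~\ref{prop:eps}. By induction on $r$, the numbers $\iota,s_{\iota,1},\dots,s_{\iota,r}$ are pairwise coprime with product $t_{\iota,r+1}$, and
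\begin{equation}\label{eq:syl}
\frac1{s_{\iota,1}}+\dots+\frac1{s_{\iota,r}} \ = \ \frac1\iota-\frac1{t_{\iota,r+1}}.
\end{equation}
Moreover, $2^{2^{k-2}}\le t_{\iota,k}<(\iota+1)^{2^{k-1}}$ holds for $k\ge2$.

\begin{definition}\label{def:syl}
For $r\ge0$ set $t:=t_{r+1}$ and
$$
w \ = \ (w_0,\dots,w_{r+1}) \ := \ (1,\,1,\,t/s_1,\dots,t/s_r).
$$
The entries of $w$ add up to $t+1$. We denote by $S_r$ the $(r+1)$-dimensional simplex whose vertices are the images of the standard basis vectors in the lattice $\ZZ^{r+2}/\ZZ w$.
\end{definition}

The simplex $S_r$ is terminal by \cite{Ka}. We need the following more precise statement.

\begin{lemma}\label{lem:syl}
Let $a\in\ZZ^{r+2}$ and $-1/t<\lambda\le1-1/t$. Assume that the entries of $a-\lambda w$ are non-negative with sum at most one. Then $\lambda\le0$ and all entries of $a$ are non-negative. In particular, $S_r$ is terminal.
\end{lemma}

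\begin{proof}
Assume $\lambda>0$ and set $j:=\lceil\lambda t\rceil$, so that $j<t$. We have $a_0,a_1\ge1$. For $1\le i\le r$, the integer $s_ia_{i+1}$ is at least $\lambda t$ and hence at least $j$. By \eqref{eq:syl}, the integer $a_2+\dots+a_{r+1}$ is at least $j-j/t$ and hence at least $j$. So the entries of $a-\lambda w$ add up to at least $2+j-\lambda(t+1)\ge2-\lambda>1$, a contradiction. Thus $\lambda\le0$. Now $a_i\ge\lambda w_i>-1$ gives $a_i\ge0$.

Every lattice point of $S_r$ is the class of a vector $a$ as in the statement. We have seen that $a$ is non-negative with sum at most one. So it is zero or a basis vector.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $P\subseteq N_\RR$ be any polytope with the origin in its interior and with a vertex $y/h$, where $y\in N$ and $h\in\ZZ_{\ge2}$. Let $S=\conv(x_0,\dots,x_k)\subseteq N'_\RR$ be a terminal simplex such that $\sum w_ix_i=0$ for positive integers $w_i$ with $w_0=1$ and $\sum w_i=h$. Let $P'\subseteq (N\oplus N')_\RR$ be the convex hull of the vertices $v\ne y/h$ of $P$ and the new points
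$$
(y,x_0),\ (0,x_1),\ \dots,\ (0,x_k).
$$
Then these are the vertices of $P'$, the origin is an interior point, and the following hold.
\begin{enumerate}
\item We have $P'\cap N_\RR=P$. The only lattice points of $P'$ outside $N_\RR$ are the new points.
\item Every free vertex $v\ne y/h$ of $P$ is free in $P'$. If $P$ is simplicial, then so is $P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A linear combination of the new points lies in $N_\RR$ only if its coefficient vector is $\lambda w$ for some $\lambda\in\RR$. It then equals $\lambda h\cdot(y/h)$, and $\lambda h$ is the sum of the coefficients. This gives $P'\cap N_\RR=P$ and shows that the old vertices $v\neq y/h$ remain vertices. The projection to $N'_\RR$ maps $P'$ onto $S$. Its fibre over the origin is $P$, and its fibre over $x_i$ is the corresponding new point. So the new points are vertices and the origin is interior. As $S$ is terminal, (i) follows.

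For $(u,u')$ in the dual space, let $\ell_i-1$ be its value at the $i$-th new point. In these coordinates we have
$$
(P')^* \ = \ \Bigl\{(u,\ell);\ u\in P^*,\ \ell\in\RR_{\ge0}^{k+1},\ \sum w_i\ell_i=h+\bangle{u,y}\Bigr\}.
$$
The fibre over $u\in P^*$ is the convex hull of $k+1$ points that depend affinely on $u$. So every vertex of $(P')^*$ lies over a vertex of $P^*$. In this way a facet $F'$ of $P'$ determines a facet $F$ of $P$. The two contain the same old vertices $v\ne y/h$, and $F'$ contains all new points if and only if $y/h\in F$. By the first paragraph, a non-trivial affine dependency among the vertices of $F'$ yields one among the vertices of $F$ with the same coefficients at the old vertices. This proves (ii).
\end{proof}

We say that $P'$ arises by \emph{replacing $y/h$ with $S$}. We will apply this to bipyramids. The facets of a bipyramid over a polytope $K$ are pyramids over the facets of $K$. Hence free vertices of $K$ stay free, and the bipyramid is simplicial if $K$ is.

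\begin{proposition}\label{prop:eps}
For all integers $p,r\ge2$ there is a $\QQ$-factorial $\frac{p}{p+1}$-lc toric Fano variety of dimension $r+p+3$ and Picard number $2t_r$.
\end{proposition}

\begin{proof}
Set $m:=t_r$ and $h:=t_{r+1}+1>m^2$. The polygon $K$ with vertices $(j,j^2-1)$, where $j=-m,\dots,m$, has the origin in its interior. In $\RR^3$ consider the bipyramid
$$
P_0 \ := \ \conv\Bigl(K\times\{1\},\ \frac{p+1}{p}\,e_3,\ -\frac1h\,e_3\Bigr).
$$
Its slice at height zero is $K/(h+1)$, which contains no lattice point except the origin. So all other lattice points of $P_0$ have height one, and they are not interior to $\frac{p}{p+1}P_0$.

Replace the upper apex with the simplex of $\PP^{p-1}$ and the lower apex with $S_r$. By Lemma~\ref{lem:replace} we obtain a simplicial Fano polytope $P$ such that $X(P)$ is $\frac{p}{p+1}$-lc. It has dimension $3+(p-1)+(r+1)$ and $(2m+1)+p+(r+2)$ vertices.
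\end{proof}

\section{Terminal polytopes}\label{sec:terminal}

The exponential examples in Proposition~\ref{prop:terminal} come from the following picture. An $n$-dimensional cross-polytope with the same centre as a unit lattice cube can be chosen so that each vertex of the cube lies just beyond one facet. The convex hull of the two then has $2^n$ free vertices and no further lattice points. The vertices of the cross-polytope are not lattice points, and we repair this in a few extra dimensions.

\begin{construction}\label{con:terminal}
Let $n\ge6$ be even. Set $R_1=\dots=R_{n-1}:=n/2$ and $R_n:=n/2-1$. For $x\in\RR^n$ set $\|x\|:=\sum|x_i|/R_i$. The points of $\{\pm\frac12\}^n$ have norm $1+\eta$, where
$$
\eta \ := \ \frac{2}{n(n-2)} \ < \ \frac1n.
$$
We choose $2n$ distinct vectors $\xi_{i,\sigma}\in\{0,1\}^k$ with odd coordinate sum, where $1\le i\le n$ and $\sigma=\pm1$, and a set $U\subseteq\{\pm\frac12\}^n$, in one of two ways.
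\begin{enumerate}
\item[(a)] We take $k\le n$ with $2^{k-1}\ge2n$ and require $\xi_{i,1}=e_i$ for $i\le k$. The set $U$ consists of the $2^{n-k}$ points whose first $k$ coordinates are positive.
\item[(b)] We take $k=2n$, the $\xi_{i,\sigma}$ are the standard basis vectors, and $U=\{\pm\frac12\}^n$.
\end{enumerate}
We identify $U$ with $U\times\{0\}\subseteq\RR^n\times\RR^k$. Let $A$ be the set of the $4n$ points $(\sigma R_ie_i,\pm\xi_{i,\sigma})$ and set $K:=\conv(A\cup U)$. The polytope $K\times\{1\}$ has its vertices in the lattice
$$
N \ := \ \Bigl\{(x,\xi,\tau)\in\RR^n\times\ZZ^k\times\ZZ;\ x\in\ZZ^n+\frac{\xi_1+\dots+\xi_k+\tau}{2}\,(1,\dots,1)\Bigr\}.
$$
\end{construction}

The polytope $\conv(A)$ contains all points $(x,0)$ with $\|x\|\le1$, and its image in $\RR^k$ is full dimensional and centrally symmetric. So the points $(x,0)$ with $\|x\|<1$ are interior to $\conv(A)$.

\begin{lemma}\label{lem:empty}
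The points of $A\cup U$ are vertices of $K$, and they give the only lattice points of $K\times\{1\}$.
\end{lemma}

\begin{proof}
The image of $K$ in $\RR^k$ lies in $\Xi:=\conv([0,1]^k\cup[-1,0]^k)$. On $\Xi$ we have $|\xi_i|\le1$ and $|\xi_i-\xi_j|\le1$, so its lattice points are those of $\pm\{0,1\}^k$. Each non-zero $\xi\in\{0,1\}^k$ is a vertex of $\Xi$: it is the unique maximizer of the linear form with coefficient $1$ on the support of $\xi$ and $-1/k$ elsewhere. By symmetry $-\xi$ is a vertex too. The points of $A$ have distinct images. Hence they are vertices of $K$, and they account for all lattice points with $\xi\ne0$.

A lattice point $(x,0,1)$ has $x\in(\ZZ+\frac12)^n$, so that $\|x\|\ge1+\eta$. The norm of the first component is one on $A$ and $1+\eta$ on $U$. So a convex combination of $A\cup U$ representing $(x,0)$ involves only points of $U$. Then $x$ is a vertex of the cube $[-\frac12,\frac12]^n$. Thus $x\in U$ and the combination is trivial.
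\end{proof}

\begin{lemma}\label{lem:Ufree}
Every $u\in U$ is a free vertex of $K$. In case {\rm(b)}, the polytope $K$ is simplicial.
\end{lemma}

\begin{proof}
The midpoint of two distinct points of $U$ has norm at most $1+\eta-1/n<1$, so it is an interior point. Thus no facet of $K$ contains two points of $U$. Suppose that $u\in U$ is not free. Then $u$ lies on a facet hyperplane
$$
\bangle{\varphi,x}+\bangle{\zeta,\xi} \ = \ 1
$$
of $K$ that is affinely spanned by points of $A$. We claim that $\varphi_i=\pm1/R_i$ for all $i$. This is a contradiction, because then $\bangle{\varphi,u}$ either equals $1+\eta$ or is at most $1+\eta-2/n<1$.

Consider case (a) and write $u_i=\sigma_i/2$. For all $i$ and $\sigma$ we have $\sigma R_i\varphi_i+|\bangle{\zeta,\xi_{i,\sigma}}|\le1$. Therefore
$$
1 \ = \ \bangle{\varphi,u} \ \le \ \sum_{i=1}^n\frac{1-|\bangle{\zeta,\xi_{i,\sigma_i}}|}{2R_i} \ \le \ 1+\eta-\frac1n\sum_{i=1}^k|\zeta_i|.
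$$
So $\sum|\zeta_i|\le n\eta<1$, and $|\bangle{\zeta,\xi_{i,\sigma}}|<1$ holds for all $i$ and $\sigma$. Thus a point $(\sigma R_ie_i,\pm\xi_{i,\sigma})$ on the hyperplane has $\sigma\varphi_i>0$. Choose signs $\sigma'_i$ with $\sigma'_i\varphi_i\ge0$. Then all points of $A$ on the hyperplane satisfy $\sum\sigma'_ix_i/R_i=1$. As they span it, this is its equation, and the claim follows.

In case (b), $\conv(A)$ is the free sum of the $n$ tetrahedra with vertices $(R_ie_i,\pm\xi_{i,1})$ and $(-R_ie_i,\pm\xi_{i,-1})$. Each facet of $\conv(A)$ contains three vertices of the $i$-th tetrahedron and hence one of the points $(\pm R_ie_i,0)$. This proves the claim. Moreover, $\conv(A)$ is simplicial. Every facet of $K$ is a proper face of $\conv(A)$ or a pyramid over one, so $K$ is simplicial.
\end{proof}

\begin{proposition}\label{prop:terminal}
In the situation of Construction~\ref{con:terminal}, let $t_{r+1}\ge n$. Then there is a terminal toric Fano variety of dimension $n+k+r+2$ with Picard number at least $|U|$. In case {\rm(b)} it is $\QQ$-factorial.
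\end{proposition}

\begin{proof}
Set $h:=t_{r+1}+1$ and $z:=(0,0,2)\in N$. The bipyramid
$$
P_0 \ := \ \conv(K\times\{1\},\ z,\ -z/h)
$$
has the origin in its interior. Its slice at height zero is $\frac{2}{h+2}K$. There all coordinates have absolute value less than one, so a lattice point has $\xi=0$ and then $x=0$. By Lemma~\ref{lem:empty}, the lattice points of $P_0$ are the origin, $z$ and the vertices of $K\times\{1\}$.

Replace $-z/h$ with $S_r$. By Lemmas~\ref{lem:replace} and~\ref{lem:Ufree}, we obtain a terminal Fano polytope in which the points of $U\times\{1\}$ are free vertices, and which is simplicial in case (b). The other vertices span the ambient space, so Lemma~\ref{lem:free} applies.
\end{proof}

\section{Polytopes of given index}\label{sec:index}

To control the Gorenstein index we need the vertices of the dual polytope. We therefore write down $Q=\iota P^*$ by inequalities. The aim of the section is the following result.

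\begin{proposition}\label{prop:index}
For all integers $\iota,r\ge2$ there is a toric Fano variety of dimension $r+\iota+3$ and Gorenstein index $\iota$ with Picard number at least $t_{\iota,r}/\iota$.
\end{proposition}

\begin{construction}\label{con:index}
Set
$$
\kappa:=\iota-1,\qquad m:=t_{\iota,r}/\iota,\qquad t:=t_{\iota,r+1}=\iota m(\iota m+1).
$$
Then $m\ge3$ is coprime to $\iota$. Let $(n_1,\dots,n_{\kappa+r})$ consist of $\kappa$ copies of $\iota$, followed by $s_{\iota,1},\dots,s_{\iota,r}$. By \eqref{eq:syl} we have $\sum1/n_i=1-1/t$, and the integers $t/n_i$ have no common factor. Set $d:=r+\iota+3$ and let $M=\ZZ^d$ have coordinates $a,b,c,z,x_1,\dots,x_{\kappa+r}$. For $j\in\ZZ$ define affine functions on $M_\RR$ by
\begin{align*}
f_j &:= a+jb+\iota\kappa\,\frac{j(j-1)}2\,c, &
\Lambda &:= \iota-\sum_i\frac{t}{n_i}\,x_i,\\
V_j &:= \iota+f_j, &
\ell &:= \Lambda+\iota t c,\\
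W_j &:= \iota+f_{j-1}+\kappa f_j+\kappa c, &
E &:= 3\ell-W_0-W_m.
\end{align*}
Let $Q\subseteq M_\RR$ be the set on which all of the following functions are non-negative:
\begin{equation}\label{eq:list}
V_0,\dots,V_{m-1},\quad W_0,\dots,W_m,\quad E,\quad \iota+z,\quad \iota-c-z,\quad \Lambda,\quad \iota+x_i.
\end{equation}
\end{construction}

Each function in \eqref{eq:list} has constant term $\iota$ and primitive linear part. Indeed, the coefficients of $(a,b)$ are $(1,j)$ for $V_j$ and $(\iota,\iota j-1)$ for $W_j$. For $E$, the coefficients of the $x_i$ have greatest common divisor $3$, and those of $a$ and $b$ are $-2\iota$ and $2-\iota m$, which are not both divisible by $3$. The other cases are clear. The definitions give the identities
\begin{align}
V_{j-1}+\kappa V_j &= W_j+\kappa(\iota-c), \label{eq:R1}\\
\kappa W_j+W_{j+1} &= \iota^2\bigl(V_j+\kappa(c-1)\bigr), \label{eq:R2}\\
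V_{j-1}-2V_j+V_{j+1} &= \iota\kappa c, \label{eq:R3}\\
W_{j-1}-2W_j+W_{j+1} &= \iota^2\kappa c. \label{eq:R4}
\end{align}
For fixed $c$, let $\Pi_c$ be the unbounded polygon in the $(a,b)$-plane on which $V_0,\dots,V_{m-1}$ and $W_0,\dots,W_m$ are non-negative.

\begin{lemma}\label{lem:slices}
The unbounded edges of $\Pi_c$ lie on $W_0=0$ and $W_m=0$. Its vertices are the common zeros of two neighbours in the following list.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l}
c\le0 & W_0,\ W_m\\
0\le c\le1 & W_0,\ W_1,\ \dots,\ W_m\\
1\le c\le\iota & W_0,\ V_0,\ W_1,\ V_1,\ \dots,\ V_{m-1},\ W_m\\
\iota\le c & W_0,\ V_0,\ V_1,\ \dots,\ V_{m-1},\ W_m
\end{array}
$$
For $c\ge1$, at most two of the defining functions vanish at any point of $\Pi_c$, except that three may vanish if $c\in\{1,\iota\}$. For $c>0$, every vertex satisfies $W_0+W_m<3\iota tc$.
\end{lemma}

\begin{proof}
The omitted inequalities are redundant. For $c\le1$, the $V_j$ are non-negative once the $W_j$ are, by \eqref{eq:R2}. For $c\le0$, the sequence $W_j$ is concave by \eqref{eq:R4}. For $c\ge\iota$, the functions $W_1,\dots,W_{m-1}$ are non-negative once the $V_j$ are, by \eqref{eq:R1}.

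The normal vectors lie in an open half-plane and each list is ordered by slope. So it suffices to check, for any three consecutive functions, that the third is non-negative where the first two vanish. If it is positive there, the middle function defines an edge of positive length. In the second row this value is $\iota^2\kappa c$. In the third row it is $\iota^2\kappa(c-1)$ if the middle function is some $V_j$, and $\iota-c$ otherwise. In the last row it is positive by \eqref{eq:R3}, together with the following two observations. At $W_0=V_0=0$ we have $V_{-1}=\kappa(\iota-c)\le0$, hence $V_1>0$. At $V_{m-2}=V_{m-1}=0$ we have $W_m=\kappa V_m+\kappa(c-\iota)>0$.

This describes the vertices. For $c>1$ with $c\ne\iota$, all listed edges have positive length and all omitted functions are positive, so at most two functions vanish at a point. For $c=1$ use the second list and \eqref{eq:R2}, and for $c=\iota$ use the last list and \eqref{eq:R1}. In both cases the listed edges have positive length, and at most one omitted function vanishes at a point.

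Now let $c>0$ and set $\delta:=\iota^2\kappa c$. Along the chain of vertices $W_0$ increases and $W_m$ decreases. At the first vertex we have $W_0=0$, and $W_1\le\delta$ by \eqref{eq:R2}. So \eqref{eq:R4} gives $W_m\le\delta m(m+1)/2$ there. At the last vertex we have $W_m=0$ and $W_{m-1}\le\delta$, which gives the same bound for $W_0$. Thus every vertex satisfies
$$
W_0+W_m \ \le \ \delta m(m+1) \ \le \ 2\kappa c(\iota m)^2 \ < \ 3\iota tc. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:lattice}
The set $Q$ is a lattice polytope, and it has a vertex with $a=-1$.
\end{lemma}

\begin{proof}
The inequalities $\Lambda\ge0$ and $x_i\ge-\iota$ define a lattice simplex $\Sigma$. Its vertices are $x^0=(-\iota,\dots,-\iota)$, where $\Lambda=\iota t$, and the points $x^i=x^0+\iota n_ie_i$, where $\Lambda=0$. By Lemma~\ref{lem:slices}, the image of $Q$ in the coordinates $(c,x)$ is
$$
B \ := \ \{(c,x);\ x\in\Sigma,\ \ell\ge0,\ c\le2\iota\}.
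$$
The fibre over $(c,x)\in B$ is the product of the interval $-\iota\le z\le\iota-c$ and the polygon $\Pi_c\cap\{W_0+W_m\le3\ell\}$. No vertex of $\Pi_c$ is cut off here: for $c\le0$ the only vertex has $W_0=W_m=0$, and for $c>0$ we have $\ell\ge\iota tc$. So the polygon is the convex hull of the vertices of $\Pi_c$ and the two points with
$$
(W_0,W_m)=(0,3\ell),\qquad (W_0,W_m)=(3\ell,0).
$$

Cut $B$ into four cells along $c=0$, $c=1$ and $c=\iota$. Over each cell, all these points depend affinely on $(c,x)$. Hence $Q$ is the convex hull of the fibres over the vertices of the cells. Three cells are prisms over $\Sigma$, and the fourth is the convex hull of $\{0\}\times\Sigma$ and $(-1,x^0)$. At their vertices $c$ and $x$ are integral, and $\ell\in\iota t\ZZ\subseteq\iota^2m\ZZ$. We check that $a$ and $b$ are integral at the vertices of the corresponding polygons.

First, $a$ and $b$ are integral as soon as $V_{j-1}$ and $V_j$ are integral for some $j\in\ZZ$. This covers the points $V_{j-1}=V_j=0$. By \eqref{eq:R1} it covers the points $W_j=V_j=0$ and $V_{j-1}=W_j=0$. By \eqref{eq:R2} and \eqref{eq:R1} it also covers the points $W_j=W_{j+1}=0$.

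At the remaining points, $W_0$ and $W_m$ lie in $\iota^2m\ZZ$. With $\beta:=b-\kappa c$ we have
$$
W_0 \ = \ \iota(a+1+\kappa c)-\beta,\qquad
W_m-W_0 \ = \ \iota m\Bigl(\beta+\iota c\,\frac{\kappa(m-1)}2\Bigr).
$$
As $m$ is coprime to $\iota$, the number $\kappa(m-1)$ is even. So the second equation gives $\beta\in\iota\ZZ$, and then the first gives $a\in\ZZ$. Thus $Q$ is a lattice polytope.

Finally, $(0,x^1)$ is a vertex of $B$ with $\ell=0$. The polygon over it is the single point $(a,b)=(-1,0)$, and the endpoints of the fibre are vertices of $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Let $P$ be the convex hull of the linear parts of the functions \eqref{eq:list}. These are primitive, the constant terms equal $\iota$, and $Q$ is bounded. So $P$ is a Fano polytope with $\iota P^*=Q$. By Lemma~\ref{lem:lattice}, the Gorenstein index of $X(P)$ is exactly $\iota$.

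Let $0\le j\le m-1$. For $1<c<\iota$, the function $V_j$ defines an edge of positive length in each of the polygons above. So it defines a facet of $Q$ and hence a vertex $v_j$ of $P$. Consider a point of this facet. We have $c\ge1$ by \eqref{eq:R2}. The point $(a,b)$ lies on a bounded face of $\Pi_c$, so $E>0$ by Lemma~\ref{lem:slices}. The functions $\iota+z$ and $\iota-c-z$ vanish together only for $c=2\iota$. Again by Lemma~\ref{lem:slices}, at most four of the functions $V_i$, $W_i$, $\iota+z$, $\iota-c-z$ in \eqref{eq:list} vanish at our point. At most $\dim\Sigma=d-4$ of the functions $\Lambda$, $\iota+x_i$ do so.

Thus every vertex of $Q$ on the facet $V_j=0$ lies on exactly $d$ facets. Dually, every facet of $P$ containing $v_j$ is a simplex, and $v_j$ is free. The other vertices of $P$ span $N_\RR$, as they include the linear parts of $W_0$, $W_1$, $W_2$, $\iota+z$ and the $\iota+x_i$. Lemma~\ref{lem:free} yields $\rho(X(P))\ge m$.
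\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first assemble the toric bounds and then construct the non-toric examples.

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The upper bounds are Proposition~\ref{prop:upper} and Corollary~\ref{cor:upper}. The lower bound in the fourth row is Proposition~\ref{prop:index} with $r=d-\iota-3$. That in the fifth row is Proposition~\ref{prop:eps} with $r=d-p-3$, since $p/(p+1)\ge\varepsilon$.

For the first three rows, let $d$ be large and let $r$ be minimal with $t_{r+1}\ge d$. Then $2^r=O(\log d)$. We apply Proposition~\ref{prop:terminal} and multiply by copies of $\PP^1$ to reach dimension $d$. In case (a), take $k:=\lceil\log_2d\rceil+2$ and let $n$ be the largest even number with $n+k+r+2\le d$. We obtain a terminal variety with Picard number at least
$$
2^{n-k} \ \ge \ 2^{d-2k-r-3} \ \ge \ 2^d/d^3.
$$
In case (b), let $n$ be the largest even number with $3n+r+2\le d$. We obtain a $\QQ$-factorial terminal variety with Picard number at least $2^n\ge2^{d/3}/d$. The last column of the table follows from these bounds and the estimate for $t_{\iota,k}$ given after \eqref{eq:syl}.
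\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontoric}]
Set $r:=d-3$ and let $t=t_{d-2}$ and $w$ be as in Definition~\ref{def:syl}. Let $Y$ be the quotient of $(\CC^{r+2}\setminus\{0\})\times(\CC^3\setminus\{0\})$ by $(\CC^*)^2$, acting with the weights
$$
\begin{array}{cccc|ccc}
x_0 & x_1 & \cdots & x_{r+1} & y_1 & y_2 & y_3\\ \hline
w_0 & w_1 & \cdots & w_{r+1} & 0 & 0 & 0\\
-1 & 0 & \cdots & 0 & 1 & 1 & t
\end{array}
$$
This is a $\QQ$-factorial projective toric variety of dimension $d$ and Picard number two. Its lattice is $\ZZ^{r+2}\oplus\ZZ^3$ modulo the two rows, and its rays are generated by the images of the basis vectors. There is a projection $Y\to\PP(1,1,t)$. Over each of the charts $y_1\ne0$ and $y_2\ne0$, it is the product of $\CC^2$ with the terminal variety $\PP(w)=X(S_r)$.

\medskip
\noindent\emph{Step 1: $Y$ is terminal.}
Let $(b,\beta)\in\RR^{r+2}\times\RR^3$ have non-negative entries with sum at most one, and suppose that it represents a lattice point. We show that this point is the origin or the image of a basis vector. Write
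$$
b \ = \ a-\lambda w-\mu e_0,\qquad \beta \ = \ \alpha+\mu\,(1,1,t)
$$
with $a$ and $\alpha$ integral, $-1/t<\lambda\le1-1/t$ and $0\le\mu<1$. Then $\beta_1,\beta_2\ge\mu$. So the entries of $a-\lambda w=b+\mu e_0$ are non-negative with sum at most $1-\mu$. Lemma~\ref{lem:syl} gives $\lambda\le0$ and $a\ge0$. If $\mu=0$, then $(a,\alpha)$ is non-negative with sum at most one, and we are done. If $\mu>0$, then $a=0$. Now $b_0\ge0$ gives $\mu\le-\lambda<1/t$. Hence $\alpha$ is non-negative with sum less than one, and so $\alpha=0$.

\medskip
\noindent\emph{Step 2: the variety $X$.}
The curve $C=\{y_3=0\}\cong\PP^1$ in $\PP(1,1,t)$ is covered by the two charts above and has $C^2=t$. Let $Z$ be the blow-up of $\PP(1,1,t)$ in $t$ distinct points of $C$, with exceptional curves $E_1,\dots,E_t$. Set
$$
X \ := \ Y\times_{\PP(1,1,t)}Z,
$$
with projections $\sigma\colon X\to Y$ and $\pi\colon X\to Z$. Over the two charts, $X$ is the product of $\PP(w)$ with a smooth surface. Away from $C$ it is isomorphic to $Y$. Thus $X$ is terminal with abelian quotient singularities, and in particular $\QQ$-factorial. The birational morphism $\sigma$ has $t$ exceptional prime divisors, so $\rho(X)=t+2$. The subtorus of the torus of $Y$ that acts trivially on $C$ has dimension $d-1$, and its action lifts to $X$.

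\medskip
\noindent\emph{Step 3: $X$ is Fano.}
Let $D$ be the divisor class of degree $(1,0)$ on $Y$. It is ample on the fibres over $\PP(1,1,t)$. It is semiample, because the monomials $x_0^ty_1^t$, $x_0^ty_2^t$, $x_0^ty_3$ and $x_i^{t/w_i}$ for $i\ge1$ have degree $(t,0)$ and no common zero. Let $H$ be the pull-back of $\mathcal O(1)$ to $Z$. As $-\mathcal K_Y$ has degree $(t+1,t+1)$, we obtain
$$
-\mathcal K_X \ = \ (t+1)\,\sigma^*D+\pi^*L,\qquad L \ := \ (t+1)H-E_1-\dots-E_t.
$$
We have $L=H+C'$, where $C'$ is the strict transform of $C$. Since $(C')^2=0$, the curve $C'$ is nef. The nef class $H$ vanishes only on the curves $E_i$, and $C'\cdot E_i=1$. So $L$ is positive on every curve, and $L^2\ge H^2>0$. By the Nakai--Moishezon criterion $L$ is ample. Hence $-\mathcal K_X$ is a sum of two semiample classes, and no curve has degree zero on both. Therefore $-\mathcal K_X$ is ample.
\end{proof}

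\begin{thebibliography}{99}

\bibitem{AlBo} V.~Alexeev and A.~Borisov, \emph{On the log discrepancies in toric Mori contractions}, Proc. Amer. Math. Soc. \textbf{142} (2014).

\bibitem{BKN} G.~Balletti, A.~Kasprzyk and B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{Ba} A.~B\"auerle, \emph{Sharp degree bounds for fake weighted projective spaces}, arXiv preprint, July 2022.

\bibitem{Bi} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021).

\bibitem{BoBo} A.~Borisov and L.~Borisov, \emph{Singular toric Fano varieties}, Mat. Sb. \textbf{183} (1992).

\bibitem{Ca} C.~Casagrande, \emph{The number of vertices of a Fano polytope}, Ann. Inst. Fourier \textbf{56} (2006).

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

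\bibitem{ETW} L.~Esser, B.~Totaro and C.~Wang, \emph{Varieties of general type with doubly exponential asymptotics}, arXiv:2109.13383.

\bibitem{HaMe} C.~Haase and I.~Melnikov, \emph{The reflexive dimension of a lattice polytope}, Ann. Comb. \textbf{10} (2006).

\bibitem{HeNi} Z.~He and B.~Nill, \emph{Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$}, arXiv:2611.21074.

\bibitem{Ka} A.~Kasprzyk, \emph{Classifying terminal weighted projective space}, arXiv:1304.3029.

\bibitem{LaZi} J.~Lagarias and G.~Ziegler, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad. J. Math. \textbf{43} (1991).

\bibitem{Ni} B.~Nill, \emph{Volume and lattice points of reflexive simplices}, Discrete Comput. Geom. \textbf{37} (2007).

\bibitem{Zo} Y.~Zou, \emph{Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties}, arXiv:2407.19870.

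\end{thebibliography}

\end{document}
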